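# A short proof of the tractability theorems for Euler and Wiener integrated processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshits, Papageorgiou and Woźniakowski characterized weak, quasi-polynomial and (strong) polynomial tractability of average case approximation for tensor products of Euler and Wiener integrated processes. We give one short, self-contained proof for both processes. The main difficulty is to estimate the Wiener eigenvalues uniformly in the smoothness, and we reduce this to one beta integral and two traces. The proof also gives the exact exponent of strong polynomial tractability in the Wiener case.

## 1. Introduction

### 1.1 Setting

Let $(Vf)(x)=\int_0^x f(y)\,dy$ on the real space $L_2[0,1]$. For an integer $r\ge0$, the $r$-times integrated Euler and Wiener processes have the covariance operators
$$C_r^{\rm E}=(VV^*)^{r+1},\qquad C_r^{\rm W}=V^{r+1}(V^*)^{r+1}.$$
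Both are injective, so their eigenvalues $\lambda_{1,r}\ge\lambda_{2,r}\ge\cdots$ are positive. The operator $VV^*$ has the kernel $\min(x,y)$, whose spectrum is classical. It gives
$$\lambda_{j,r}^{\rm E}=\bigl(\pi(j-\tfrac12)\bigr)^{-2r-2}.\tag{1}$$

Fix integers $0\le r_1\le r_2\le\cdots$. The $d$-variate process has covariance operator $C_{r_1}\otimes\cdots\otimes C_{r_d}$. Put
$$p_{kj}=\lambda_{j,r_k}\Big/\sum_i\lambda_{i,r_k},$$
and let $P_1\ge P_2\ge\cdots$ be the products $p_{1j_1}\cdots p_{dj_d}$ in non-increasing order. As in [1], the information complexity is
$$n(\varepsilon,d)=\min\Bigl\{n:\ \sum_{j>n}P_j\le\varepsilon^2\Bigr\},\qquad 0<\varepsilon<1.$$
This is the least number of linear functionals needed to reduce the initial average $L_2$ error by the factor $\varepsilon$. The problem is called

- *weakly tractable* (WT) if $\ln n(\varepsilon,d)=o(\varepsilon^{-1}+d)$ as $\varepsilon^{-1}+d\to\infty$;
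- *quasi-polynomially tractable* (QPT) if $n(\varepsilon,d)\le C\exp\bigl(t(1+\ln d)(1+\ln\varepsilon^{-1})\bigr)$;
- *polynomially tractable* (PT) if $n(\varepsilon,d)\le Cd^{\beta}\varepsilon^{-\alpha}$;
- *strongly polynomially tractable* (SPT) if $n(\varepsilon,d)\le C\varepsilon^{-\alpha}$.

Here $C,t,\alpha,\beta\ge0$ are independent of $\varepsilon$ and $d$. The infimum of the admissible $\alpha$ in SPT is the *exponent* $p^*$. We write $\ln_+x=\max(1,\ln x)$, with $\ln_+0=1$.

### 1.2 The theorems

Put $g_k=3^{-2r_k}$ in the Euler case and $g_k=(1+r_k)^{-2}$ in the Wiener case. Let
$$\rho=\liminf_{k\to\infty}\frac{\ln(1/g_k)}{\ln k}\in[0,\infty].$$

**Theorem 1.** *The following hold for both processes.*

**(a)** *WT holds iff $r_k\to\infty$. Otherwise there is $c>0$ such that $n(\varepsilon,d)\ge(1-\varepsilon^2)e^{cd}$ for all $\varepsilon$ and $d$.*

**(b)** *PT $\iff$ SPT $\iff$ $\rho>1$ $\iff$ $\sum_kg_k^\tau<\infty$ for some $\tau\in(0,1)$. In this case*
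$$p^*=\max\Bigl\{\frac2{2r_1+1},\ \frac2{\rho-1}\Bigr\}.$$

**(c)** *QPT holds iff $\displaystyle\sup_d\frac1{\ln_+d}\sum_{k=1}^dg_k\ln(e/g_k)<\infty$.*

Substituting for $g_k$ gives the conditions of [1, Theorems 1 and 3]:

| | Euler | Wiener |
|---|---|---|
| $\rho$ | $2\ln3\cdot\liminf r_k/\ln k$ | $2\liminf\ln(1+r_k)/\ln k$ |
| $\rho>1$ iff | $\liminf r_k/\ln k>1/(2\ln3)$ | $\liminf r_k/k^s>0$ for some $s>1/2$ |
| order of $g_k\ln(e/g_k)$ | $(1+r_k)3^{-2r_k}$ | $(1+r_k)^{-2}\ln_+r_k$ |

The next result contains the remaining theorem of that paper, [1, Theorem 2].

**Theorem 2.** *For all $j\ge1$ and $r\ge0$,*
$$\lambda_{j,r}^{\rm W}\le\bigl(j(j+1)\cdots(j+r)\bigr)^{-2}.\tag{2}$$
*Moreover, as $r\to\infty$,*
$$\lambda_{1,r}^{\rm W}=\frac1{r!^2}\Bigl(\frac1{(2r+2)(2r+1)}+O(r^{-4})\Bigr),\qquad \lambda_{2,r}^{\rm W}=\frac{1+O(1/r)}{64\,r!^2\,r^4},\tag{3}$$
*and for every fixed $\tau_0\in(0,1]$,*
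$$\sup_{\tau\in[\tau_0,1]}\ \sum_{j\ge3}\bigl(\lambda_{j,r}^{\rm W}/\lambda_{2,r}^{\rm W}\bigr)^\tau=O(r^{-2\tau_0}).\tag{4}$$

### 1.3 Previous work

Apart from the Wiener exponent, Theorem 1 is due to Lifshits, Papageorgiou and Woźniakowski [1]. For the Wiener process with $r_k=k^s$ and $s>1/2$, they showed
$$\max\Bigl\{\frac2{2r_1+1},\frac2{2s-1}\Bigr\}\le p^*\le\max\Bigl\{3,\frac2{2s-1}\Bigr\},$$
which determines $p^*$ only for $s\le5/6$. They also proved the first formula in (3), the order of $\lambda_{2,r}^{\rm W}$, and (4) for $\tau_0>3/5$ with an unspecified negative power of $r$.

Their eigenvalue proof uses rank-one and rank-two approximations of the process, a spectral lower bound for the latter, and a dyadic induction on the approximation numbers of $V^r$. It then splits the spectrum at $j\approx r^M$. They treat the two processes separately, using tractability criteria from [2] and [3] and the fixed-$r$ eigenvalue asymptotics of [4].

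Khartov [5] later simplified the general criterion for QPT. Chen, Wang and Zhang [6] and Guo and Wang [7] treated related tractability questions for both processes in a unified way. Both of these papers quote the Wiener estimates from [1], and I know of no other proof of those estimates. In a related direction, Eveson [8] showed that the trace norm of $V^m$, like its operator norm, is asymptotic to $1/(2\,m!)$.

### 1.4 What is new

The main contribution is the argument of Section 2, which replaces the whole eigenvalue analysis of [1]. A single computation bounds all eigenvalues for all $r$. The lower bound for the second eigenvalue then follows from two traces. To my knowledge, the constant $1/64$ in (3), the full range of $\tau_0$ in (4), and the general Wiener exponent are new, and (2) has not been applied to this problem before.

The computation rests on a classical idea: a symmetric operator that preserves the degree of polynomials is diagonalized by orthogonal polynomials. This idea is familiar from Lancaster distributions, Gibbs samplers and the Kac model [9, 10]. It applies here because the reflected kernel of $V^m$ is a multiple of a Dirichlet density.

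Sections 3 and 4 deduce Theorem 1 for both processes at once. They shorten known arguments, credited where they occur, and quote no tractability criterion. Besides (1), we use only textbook facts about compact operators. In particular, the $(N+1)$-st singular value of a compact operator is its distance from the operators of rank at most $N$.

## 2. Proof of Theorem 2

Put $m=r+1$ and $(Rf)(x)=f(1-x)$. The operator $H=m!\,RV^m$ is given by
$$(Hf)(x)=m\int_0^{1-x}(1-x-y)^{m-1}f(y)\,dy.$$
Its kernel $h(x,y)$ is symmetric, so $H^2=HH^*=m!^2\,RC_r^{\rm W}R$. Order the eigenvalues of $H$ so that $|\mu_1|\ge|\mu_2|\ge\cdots$. Then
$$\lambda_{j,r}^{\rm W}=\mu_j^2/m!^2.$$

**Step 1: all eigenvalues from above.** Let $w(x)=(1-x)^m$. The substitution $y=(1-x)u$ gives, for $\ell=0,1,\dots$,
$$H(x^\ell)=b_\ell\,w(x)\,(1-x)^\ell,\qquad b_\ell=m\int_0^1(1-u)^{m-1}u^\ell\,du=\prod_{i=1}^{\ell}\frac i{m+i}.$$
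Let $\phi_0,\phi_1,\dots$ be the orthonormal polynomials for the weight $w$ on $[0,1]$. Comparing leading coefficients, we get
$$H\phi_\ell=w\cdot\bigl((-1)^\ell b_\ell\,\phi_\ell+\text{a polynomial of degree}<\ell\bigr).$$
In the unweighted inner product, this gives
$$\langle H\phi_\ell,\phi_i\rangle=(-1)^\ell b_\ell\,\delta_{i\ell}$$
for $i\ge\ell$. Since $H$ is symmetric, the same holds for all $i$ and $\ell$.

A polynomial $f=\sum c_\ell\phi_\ell$ has $c_\ell=\langle f,w\phi_\ell\rangle$ and $\sum c_\ell^2=\int f^2w\le\|f\|^2$. Define
$$H_N=\sum_{\ell<N}(-1)^\ell b_\ell\,\langle\,\cdot\,,w\phi_\ell\rangle\,w\phi_\ell,$$
a self-adjoint operator of rank at most $N$. Since $b_\ell$ decreases in $\ell$,
$$|\langle(H-H_N)f,f\rangle|=\Bigl|\sum_{\ell\ge N}(-1)^\ell b_\ell c_\ell^2\Bigr|\le b_N\|f\|^2.$$
Polynomials are dense and $H-H_N$ is self-adjoint, so
$$|\mu_{N+1}|\le\|H-H_N\|\le b_N=\frac{m!\,N!}{(m+N)!}.$$
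This is (2).

Now fix $N\ge0$, $s>0$ and an integer $m_0>1/s$. For $\ell\ge N$, the ratio $b_\ell/b_N=\prod_{N<i\le\ell}i/(m+i)$ is non-increasing in $m$. At $m=m_0$ it is $O(\ell^{-m_0})$, so its $s$-th powers are summable. Since $b_N\le N!\,m^{-N}$, we obtain
$$\sum_{j>N}|\mu_j|^s\le C(N,s,m_0)\,m^{-Ns}\qquad\text{for all }m\ge m_0.\tag{5}$$

**Step 2: the first two eigenvalues.** We have
$$\sum_j\mu_j^2=\iint h^2=\frac m{4m-2},\qquad\text{and, for }m\ge2,\qquad\sum_j\mu_j=\int_0^1h(x,x)\,dx=\frac12.\tag{6}$$
To justify the second formula, note that for $m\ge2$ the kernel $h$ is continuous and $H$ is of trace class by (5). Compute the trace in the Haar basis. The first $2^i$ terms add up to $\sum_I|I|^{-1}\iint_{I\times I}h$, where $I$ runs over the dyadic intervals of length $2^{-i}$. This tends to $\int_0^1h(x,x)\,dx=\int_0^{1/2}m(1-2x)^{m-1}dx=1/2$.

Combining (6) with (5) for $(N,s)=(1,2)$ and $(N,s)=(2,1)$ gives
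$$\mu_1^2=\frac m{4m-2}+O(m^{-2}),\qquad\mu_1+\mu_2=\frac12+O(m^{-2}).$$
As $|\mu_2|\le b_1\to0$, we have $\mu_1>0$ for large $m$. Taking the square root and subtracting, we get
$$\mu_1=\frac12+\frac1{8m}+O(m^{-2}),\qquad\mu_2=-\frac1{8m}+O(m^{-2}).\tag{7}$$
Dividing $\mu_1^2$ and $\mu_2^2$ by $m!^2=m^2r!^2$ proves (3).

Finally, the supremum in (4) is attained at $\tau=\tau_0$. By (5) with $(N,s)=(2,2\tau_0)$ and by (7), it is $O(m^{-4\tau_0}|\mu_2|^{-2\tau_0})=O(m^{-2\tau_0})$. ∎

## 3. Three properties shared by both processes

From now on, $c$ and $C$ denote positive constants that may change from line to line. They may depend on the sequence $(r_k)$ and on fixed exponents, but not on $k$, $d$ or $\varepsilon$. Put
$$\tau_1=\frac1{2r_1+2}\le\frac12.$$

**Lemma 3.** *For both processes and all $k$:*

- **(A)** $c\,g_k\le p_{k2}\le1/2$.
- **(B)** $\sum_{j\ge2}p_{kj}^\tau\le Cg_k^\tau$ *for each fixed $\tau>\tau_1$.*
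- **(C)** $\sum_jp_{1j}^\tau=\infty$ *for $0<\tau\le\tau_1$.*

Properties (A) and (B) are a form of "Property (P)" of [6].

*Proof.* The bound $p_{k2}\le1/2$ holds because $p_{k2}\le p_{k1}$. Let $m=r_k+1$.

*Euler case.* By (1), $p_{kj}=(2j-1)^{-2m}/Z$ with $1\le Z\le2$. This gives (A) and (C). It also gives (B), since
$$\sum_{j\ge2}p_{kj}^\tau\le g_k^\tau\sum_{j\ge2}\Bigl(\frac3{2j-1}\Bigr)^{(2r_1+2)\tau}.$$

*Wiener case.* Here $g_k=m^{-2}$, and $2\mu_j^2\le p_{kj}\le4\mu_j^2$ by (6). Property (A) follows from (7) for large $m$, and from $\mu_2\ne0$ for the finitely many other $m$. Property (B) is (5) with $N=1$, $s=2\tau$ and $m_0=r_1+1$.

For (C), note that $V+V^*$ has rank one. Hence $C_r^{\rm W}$ and $C_r^{\rm E}$ both differ from $(-V^2)^{r+1}$ by operators of finite rank. Their difference therefore has some finite rank $\nu$, and $\lambda_{j,r}^{\rm W}\ge\lambda_{j+\nu,r}^{\rm E}$. So (C) follows from the Euler case. ∎

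## 4. Proof of Theorem 1

For $0<\tau<1$ put
$$M_d(\tau)=\sum_jP_j^\tau=\prod_{k=1}^d\sum_jp_{kj}^\tau.$$
By (B), for each fixed $\tau\in(\tau_1,1)$,
$$\ln M_d(\tau)\le C\sum_{k\le d}g_k^\tau.\tag{8}$$

We need two elementary facts about $n(\varepsilon,d)$. The first is the standard bound (cf. [2, 3, 6])
$$n(\varepsilon,d)\le M_d(\tau)^{1/(1-\tau)}\,\varepsilon^{-2\tau/(1-\tau)},\qquad\tau_1<\tau<1.\tag{9}$$
To prove it, define $t$ by $t^{1-\tau}M_d(\tau)=\varepsilon^2$. The $P_j$ smaller than $t$ have sum at most $t^{1-\tau}M_d(\tau)=\varepsilon^2$. The number of the other $P_j$ is at most $t^{-\tau}M_d(\tau)$, which is the right side of (9).

The second fact is that, for every $F\ge0$,
$$\sum_jP_jF(j)=\int_0^1F\bigl(n(\sqrt u,d)\bigr)\,du.\tag{10}$$
Indeed, $n(\sqrt u,d)=j$ exactly when $\sum_{i>j}P_i\le u<\sum_{i\ge j}P_i$, and this is an interval of length $P_j$.

### (a) Weak tractability

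By (8) and (9) with $\tau=2/3$,
$$\ln n(\varepsilon,d)\le C\sum_{k\le d}g_k^{2/3}+4\ln\varepsilon^{-1}.$$
If $r_k\to\infty$, the sum is $o(d)$, and WT follows.

Otherwise $(r_k)$ is bounded. By (A), the $p_{k2}$ are then bounded away from zero, so $P_1\le\prod_{k\le d}(1-p_{k2})\le e^{-cd}$. Since $n(\varepsilon,d)\,P_1\ge1-\varepsilon^2$, we get the stated exponential lower bound, and WT fails.

### (b) Polynomial tractability

By the definition of $\rho$, the series $\sum_kg_k^\tau$ converges when $\tau>1/\rho$. Conversely, if it converges, then $kg_k^\tau$ is bounded because $g_k$ is non-increasing, and so $\rho\ge1/\tau$. This proves the last equivalence in (b).

Put $\tau_*=\max(\tau_1,1/\rho)$. If $\rho>1$, then (8) and (9) apply with any $\tau\in(\tau_*,1)$. They give SPT and
$$p^*\le\frac{2\tau_*}{1-\tau_*}=\max\Bigl\{\frac2{2r_1+1},\frac2{\rho-1}\Bigr\}.$$

SPT trivially implies PT. So assume $n(\varepsilon,d)\le Cd^\beta\varepsilon^{-\alpha}$, and take any $\tau\in(0,1)$ with $2\tau/(1-\tau)>\alpha$. It suffices to show that $\tau\ge\tau_*$, since this yields both $\rho>1$ and $\alpha\ge2\tau_*/(1-\tau_*)$.

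Choose $a>(1-\tau)/\tau$ with $a\alpha<2$. By (10), $\sum_jP_jj^a\le Cd^{a\beta}$. Hölder's inequality gives
$$M_d(\tau)\le\Bigl(\sum_jP_jj^a\Bigr)^\tau\Bigl(\sum_jj^{-a\tau/(1-\tau)}\Bigr)^{1-\tau}\le Cd^{a\beta\tau}.$$
For $d=1$, this and (C) give $\tau>\tau_1$. Next, for $k\le d$, property (A) gives
$$\sum_jp_{kj}^\tau\ge1+p_{k2}^\tau-p_{k2}\ge1+(1-2^{\tau-1})p_{k2}^\tau\ge1+cg_d^\tau.$$
Hence $(1+cg_d^\tau)^d\le Cd^{a\beta\tau}$, so $g_d^\tau\le C(\ln_+d)/d$ and $\rho\ge1/\tau$. Thus $\tau\ge\tau_*$.

### (c) Quasi-polynomial tractability

Consider the entropy
$$S_d=\sum_jP_j\ln(1/P_j)=\sum_{k\le d}s_k,\qquad s_k=\sum_jp_{kj}\ln(1/p_{kj}).$$
We show that $s_k$ has the order of $g_k\ln(e/g_k)$, and that QPT holds iff $S_d\le C\ln_+d$.

*The order of $s_k$.* The function $x\ln(e/x)$ increases on $(0,1]$, so (A) gives
$$s_k\ge p_{k2}\ln(1/p_{k2})\ge\tfrac13\,p_{k2}\ln(e/p_{k2})\ge c\,g_k\ln(e/g_k).$$
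For the upper bound, use $p_{k1}\ln(1/p_{k1})\le1-p_{k1}$ for the first term and $\ln(1/p_{kj})\le\ln(1/g_k)+3(g_k/p_{kj})^{1/3}$ for the others. By (B),
$$s_k\le\ln(e/g_k)\sum_{j\ge2}p_{kj}+3g_k^{1/3}\sum_{j\ge2}p_{kj}^{2/3}\le C\,g_k\ln(e/g_k).$$

*Necessity.* This implication is due to [2]; here is a direct proof. Since $\ln x\le x$, we have $\ln(1/P_j)\le2\ln j+1/(j^2P_j)$. Multiplying by $P_j$, summing and using (10), we get
$$S_d\le2+2\int_0^1\ln n(\sqrt u,d)\,du.$$
Under QPT the right side is at most $C\ln_+d$, because $\ln(1/u)$ is integrable.

*Sufficiency.* As in [1, 5], we split at a power of $d$. Let $\delta=1/(4\ln_+d)$. For $0<x\le1$,
$$x^{1-\delta}-x\le e^3\,\delta\,x\ln(1/x)+x^{2/3}/d.$$
Indeed, if $x\ge d^{-12}$, then $x^{-\delta}\le e^3$ and $1-x^\delta\le\delta\ln(1/x)$. If $x<d^{-12}$, then $x^{1-\delta}\le x^{3/4}\le x^{2/3}/d$.

By (B), $\sum_jp_{kj}^{2/3}\le C$. Using $\ln y\le y-1$, we therefore get
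$$\ln M_d(1-\delta)\le\sum_{k\le d}\sum_j\bigl(p_{kj}^{1-\delta}-p_{kj}\bigr)\le e^3\delta S_d+C.$$
Now (9) with $\tau=1-\delta$ yields
$$\ln n(\varepsilon,d)\le e^3S_d+C\ln_+d+8\,(\ln_+d)\ln\varepsilon^{-1}.$$
So $S_d\le C\ln_+d$ implies QPT. ∎

**Remark.** Lemma 3 shows that $\sup_k\sum_{j\ge2}(\lambda_{j,r_k}^{\rm W}/\lambda_{2,r_k}^{\rm W})^\tau$ is finite exactly when $\tau>1/(2r_1+2)$. This threshold enters the worst case exponent in [7, Section 4.2], where it is bounded by $3/5$ and its value is left open.
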